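\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsbsy,amstext,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\f}{\mathcal{F}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On set systems without a small cluster and partial shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(d,k,s)$-cluster consists of $d+1$ sets of size $k$ that have no common
element and together cover at most $s$ points. In 2018, Lifshitz used the junta
method to show that stars are the largest families of $k$-subsets of $[n]$ with
no $(d,k,(\frac{d+1}{d}+\zeta)k)$-cluster, when $\zeta n\le k\le\frac{d}{d+1}n$
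and $n$ is large. We give a short elementary proof of this theorem, including
the uniqueness of the extremal families. The same proof works for all
$k\ge K(d,\zeta)\log n$, which confirms a conjecture of Lifshitz.

The argument consists of shifting into a small set of coordinates and averaging
over the others. It needs no regularity lemma, no analysis of Boolean functions,
and no stability theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$. For a set $X$, let $\p(X)$ be the family of its
subsets and $\binom{X}{k}$ the family of those of size $k$. By a \emph{star} we
mean the family of all members of $\binom{[n]}{k}$ through a fixed point. A
family is \emph{$(d+1)$-wise intersecting} if any $d+1$ of its members, not
necessarily distinct, share an element.

The following theorem is due to Erd\H{o}s, Ko and Rado \cite{EKR} for $d=1$ and
to Frankl for $d\ge2$ (see \cite{Fr76} and \cite[Theorem 11.1]{Fr87}).

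\begin{thm}[Erd\H{o}s--Ko--Rado, Frankl]\label{thm:frankl}
Let $1\le k\le\frac{d}{d+1}n$. Every $(d+1)$-wise intersecting family in
$\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members. Unless $d=1$ and
$n=2k$, only stars attain this bound.
\end{thm}

\subsection{Set families without a small cluster}

One may ask whether the conclusion survives when a common element is demanded
only of sets that lie close together.

\begin{defn}
Distinct $k$-sets $A_0,\ldots,A_d$ form a \emph{$(d,k,s)$-cluster} if
$\bigcap_iA_i=\varnothing$ and $|\bigcup_iA_i|\le s$.
\end{defn}

Katona raised this question for $d=2$. In 1983, Frankl and F\"uredi \cite{FF}
answered it for $s=2k$ and large $n$. They also observed that for $s<2k$ the
balanced complete $k$-partite family contains no cluster. That family is larger
than a star when $k\le c\log n$ for a small constant $c$. In 2006, Mubayi
\cite{Mu} completed the case $d=2$, $s=2k$ and conjectured its extension to all
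$d$, which was later proved by Currier \cite{Cu1}.

Clusters exist only for $s\ge\frac{d+1}{d}k$. Lifshitz showed that when $k$ is
linear in $n$, stars remain extremal almost down to this limit.

\begin{thm}[{Lifshitz \cite[Theorem 1.8]{Li}}]\label{thm:lifshitz}
Let $d\ge1$, $\zeta>0$, $n>n_0(d,\zeta)$ and
$\zeta n\le k\le(\frac{d}{d+1}-\zeta)n$. Every family in $\binom{[n]}{k}$ with
no $(d,k,(\frac{d+1}{d}+\zeta)k)$-cluster has at most $\binom{n-1}{k-1}$
members, and equality holds exactly for stars.
\end{thm}

For $d=1$ this is contained in Theorem \ref{thm:frankl}, so we assume $d\ge2$
from now on. Our purpose is to give a simple proof of Theorem
\ref{thm:lifshitz}. It yields the following stronger statement, which is
\cite[Conjecture 6.1]{Li}.

\begin{thm}\label{thm:main}
For all $d\ge2$ and $\zeta>0$ there is a constant $K=K(d,\zeta)$ with the
following property. Let $n\ge2$, let $K\log n\le k\le\frac{d}{d+1}n$, and
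suppose that $\f\subseteq\binom{[n]}{k}$ has no
$(d,k,(\frac{d+1}{d}+\zeta)k)$-cluster. Then $|\f|\le\binom{n-1}{k-1}$, and
equality holds exactly for stars.
\end{thm}

Theorem \ref{thm:lifshitz} follows because $\zeta n\ge K\log n$ for large $n$.
For $\zeta<\frac12$, the example of Frankl and F\"uredi shows that the order
$\log n$ is best possible.

\subsection{Simplex-clusters}\label{sub:simplex}

A $(d,k,2k)$-cluster in which any $d$ sets intersect is called a
\emph{$d$-simplex-cluster}. Keevash and Mubayi \cite{KM} conjectured that stars
are the largest families without one, thereby strengthening the
Erd\H{o}s--Chv\'atal simplex conjecture.

Let $\zeta\le1/d^2$ and $s=(\frac{d+1}{d}+\zeta)k$, so that $s\le2k$. Any $d$
sets of size $k$ whose union has size $u\le s$ share at least
\[
u-d(u-k)\ge dk-(d-1)s>0
\]
elements. Hence, if $d+1$ sets of size $k$ have empty intersection and cover at
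most $s$ points, then they are distinct and form a $d$-simplex-cluster. As in
\cite{Li}, Theorem \ref{thm:main} therefore implies the conjectures of Mubayi
and of Keevash and Mubayi in its range.

Currier \cite{Cu2} proved the Keevash--Mubayi conjecture for $d\ge3$ and
$n\ge2k-d+2$. In recent preprints, Huang \cite{Hu} settled the simplex
conjecture and Wu and Feng \cite{WF} settled the Keevash--Mubayi conjecture.
These results do not bound the union by less than $2k$, so they do not give
Theorem \ref{thm:lifshitz}. The proof in \cite{Li} is the only earlier one known
to us.

\subsection{The proof method}

Lifshitz approximates $\f$ by a junta, using a regularity lemma and Friedgut's
junta theorem. He then applies a stability version of Theorem \ref{thm:frankl}
and bootstraps to the exact bound. We replace these steps by shifting and a
single chain of inequalities that is tight for stars. The only results we quote
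without proof are Theorem \ref{thm:frankl}, the Kruskal--Katona Theorem, and
Hoeffding's tail bound. We neither use nor reprove the companion stability
result \cite[Theorem 1.9]{Li}.

From \cite{Li} we keep the idea of enlarging the sets slightly and averaging
over a random cluster. Shifting goes back to \cite{EKR}; see the survey
\cite{Fr87}. Mammoliti and Britz \cite{MB} proved Mubayi's conjecture for
families that are already shifted. The obstacle for general families is that a
shift can create a cluster. Our main observation is that shifts into a fixed set
preserve a weighted form of the hypothesis.

\section{Weights, juntas and proof sketch}

Fix a number $s$ and a partition $[n]=J\cup Y$ with $|J|=m\ge1$. Eventually $m$
will be a small fraction of $k$.

\begin{defn}
The \emph{weight} of a tuple $(A_0,\ldots,A_d)$ of sets, with repetitions
allowed, is
\[
\Bigl|Y\cap\bigcup_{i=0}^dA_i\Bigr|+\sum_{i=0}^d|A_i\cap J|.
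\]
A family is \emph{good} if every $(d+1)$-tuple of its members of weight at most
$s$ has a common element.
\end{defn}

The weight is at least the size of the union. In the other direction,
\begin{equation}\label{eq:dm}
\sum_{i=0}^d|A_i\cap J|\le dm\qquad\text{whenever }
J\cap A_0\cap\cdots\cap A_d=\varnothing,
\end{equation}
so passing from unions to weights costs little. The proof has three steps.

\textbf{Shifting into $J$.} Shifts from $Y$ to $J$ keep a good family good. We
may thus assume that an element of $Y$ can always be traded for an element of
$J$. Such trades remove a small common intersection from a tuple.

\textbf{Freezing the coordinates outside $J$.} For $C\subseteq Y$ put
\[
\jj_C=\Bigl\{A\in\tbinom{[n]}{k}:\ (A\cap J)\cup C
\text{ contains a member of }\f\Bigr\}.
\]
This is a junta, in the sense that membership depends only on $A\cap J$. If
$D_0,\ldots,D_d\subseteq Y$ are close to a cluster, then the trades let us bound
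the product of the densities of $\jj_{D_0},\ldots,\jj_{D_d}$.

\textbf{Averaging.} The product bound controls a geometric mean of the densities
of the juntas, while the density of $\f$ is bounded by an arithmetic mean. Lemma
\ref{lem:moment} passes from one to the other at the price of slightly enlarging
$C$.

\subsection{Notations}

Random objects are set in boldface, and $\boldsymbol A\sim\binom Xk$ indicates
the uniform distribution. Logarithms are natural. For
$\f\subseteq\binom{[n]}{k}$ we put $\mu(\f)=|\f|/\binom nk$, so a star has
measure $p:=k/n$. We abbreviate $(A\setminus\{y\})\cup\{x\}$ to $A-y+x$.
Families $\f_0,\ldots,\f_d$ are \emph{cross-intersecting} if
$\bigcap_iA_i\ne\varnothing$ whenever $A_i\in\f_i$ for all $i$.

A $(d+1)$-tuple of $j$-sets is \emph{tight} if its intersection is empty and its
union has size at most $L=\lceil\frac{d+1}{d}j\rceil$. Every $L$-set contains a
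tight tuple: since $(d+1)(L-j)\ge L$, we may cover it by $d+1$ subsets of size
$L-j$ and take their complements.

\section{Two inequalities}

\subsection{A consequence of the Kruskal--Katona Theorem}

We use Lov\'asz's form of the Kruskal--Katona Theorem \cite[Problem 13.31]{Lo}:
if a family consists of $\binom zh$ sets of size $h\ge1$, with $z\ge h$ real,
then for each $0\le j\le h$ at least $\binom zj$ sets of size $j$ lie inside one
of its members. It implies the following known result. We include a proof for
completeness and claim no novelty for it; see also \cite{CLL} for an argument by
shadows and random partitions.

\begin{lem}[Frankl and Tokushige \cite{FT}]\label{lem:product}
Let $1\le k\le\frac{d}{d+1}n$. If $\f_0,\ldots,\f_d\subseteq\binom{[n]}{k}$ are
cross-intersecting, then $\prod_i\mu(\f_i)\le p^{d+1}$.
\end{lem}

\begin{proof}
We may assume that no $\f_i$ is empty. Put $h=n-k$ and write
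$|\f_i|=\binom{z_i}{h}$ with $z_i\ge h$. As $(d+1)h\ge n$, we can write
$n=h_0+\cdots+h_d$ with integers $0\le h_j\le h$. The function
\[
\psi(z)=\frac1{d+1}\sum_{j=0}^d\binom{z}{h_j}\Big/\binom{n}{h_j}
\]
is convex and strictly increasing on $[h,\infty)$, and
$\psi(n-1)=\frac{d}{d+1}$.

Partition $[n]$ uniformly at random into parts
$\boldsymbol P_0,\ldots,\boldsymbol P_d$ whose sizes are $h_0,\ldots,h_d$ in a
uniformly random order. By the Kruskal--Katona Theorem applied to complements,
$\boldsymbol P_i$ is disjoint from some member of $\f_i$ with probability at
least $\psi(z_i)$. These $d+1$ events never all occur, so
$\sum_i\psi(z_i)\le d$. By convexity, the mean of the $z_i$ is at most $n-1$.
Since $\log\binom zh$ is concave and increasing, we get
$\prod_i|\f_i|\le\binom{n-1}{h}^{d+1}=\binom{n-1}{k-1}^{d+1}$.
\end{proof}

\subsection{Bounding an exponential moment by a mean on a higher level}

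Given $G\colon\p(Y)\to\mathbb R$, let $g_j$ be the mean of $G$ on $\binom Yj$.
We extend $j\mapsto g_j$ to the real interval $[0,|Y|]$ by linear interpolation.
The next lemma is a variant of the usual martingale bound on exponential
moments, in which the variance term is absorbed by raising the level.

\begin{lem}\label{lem:moment}
Let $r\ge1$ and $k\ge0$ be integers with $k+k/r\le|Y|$, and put
$\delta=\frac1{2r}$. Suppose that $0\le G(C\cup\{y\})-G(C)\le\delta$ for all
$C\subseteq Y$ and $y\in Y$. Then
\[
\E_{\boldsymbol C\sim\binom Yk}\,e^{G(\boldsymbol C)}\le\exp(g_{k+k/r}).
\]
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For $k\ge1$ write
$k+\frac{k-1}{r}=j+\tau$, where $j$ is an integer and $0\le\tau\le1-\frac1r$.
Then $1\le j<|Y|$. For $y\in Y$, let $g^y$ denote the interpolated level means
of the function $C\mapsto G(C\cup\{y\})$ on $\p(Y\setminus\{y\})$. Put
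\[
U_y=g^y_j-g_j,\qquad W_y=g^y_j-g^y_{j-1},\qquad Z_y=U_y-(1-\tau)W_y .
\]
Expose one uniformly random element $\boldsymbol y$ of $\boldsymbol C$. Since
$(k-1)+\frac{k-1}{r}=j-1+\tau$, the induction hypothesis gives
\[
\E\,e^{G(\boldsymbol C)}\le\E\exp\bigl(g^{\boldsymbol y}_{j-1+\tau}\bigr)
=e^{g_j}\,\E\,e^{Z_{\boldsymbol y}}.
\]

Both $U_y$ and $W_y$ are averages of one-element increments of $G$, so they lie
in $[0,\delta]$. This is clear for $W_y$. For $U_y$, take a uniform $j$-subset
of $Y$ and add $y$ to it, or add a uniformly random new element if $y$ is
already present. By symmetry, the result is uniform among the $(j+1)$-sets that
contain $y$.

It follows that $|Z_y|\le\delta$ and $Z_y^2\le\delta(U_y+W_y)$. Moreover,
$U_{\boldsymbol y}$ and $W_{\boldsymbol y}$ both have mean
$\Delta=g_{j+1}-g_j$. Using $e^z\le1+z+z^2$ for $|z|\le1$, we obtain
\[
\E\,e^{Z_{\boldsymbol y}}\le1+\tau\Delta+2\delta\Delta
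\le e^{(\tau+1/r)\Delta}.
\]
Finally, $g_j+(\tau+\frac1r)\Delta=g_{k+k/r}$, because $\tau+\frac1r\le1$.
\end{proof}

\section{The shifting step}

Let $x\in J$, $y\in Y$ and $\f\subseteq\binom{[n]}{k}$. The \emph{shift}
$S_{xy}(\f)$ is obtained by replacing each $A\in\f$ that contains $y$ and misses
$x$ by $A-y+x$, unless that set is already in $\f$. Shifts preserve the size of
a family. We call $\f$ \emph{$J$-shifted} if $S_{xy}(\f)=\f$ for all $x\in J$
and $y\in Y$.

\subsection{Shifts into $J$ keep a good family good}

\begin{lem}\label{lem:shift}
If $\f$ is good, then so is $S_{xy}(\f)$.
\end{lem}

\begin{proof}
Let $A_0,\ldots,A_d\in S_{xy}(\f)$ have empty intersection. We find a tuple in
$\f$ with empty intersection and no larger weight. Call $A_i$ \emph{new} if
$A_i\notin\f$. We may assume that some $A_i$ is new. A new set contains $x$,
misses $y$, and satisfies $A_i-x+y\in\f$.

Replace every new $A_i$ by $A_i-x+y$. The second term of the weight drops by at
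least $1$, and the first grows by at most $1$. So we are done unless the
resulting sets have a common element, which can only be $y$.

In that case choose $j$ with $x\notin A_j$. Then $A_j$ is not new, so it was not
replaced, and hence $y\in A_j$. The shift did not move $A_j$, which means that
$A_j-y+x\in\f$. Replace the $j$th entry by this set as well. Now the $j$th entry
misses $y$ and the formerly new entries miss $x$, so the intersection is empty.
Compared with the original tuple, the second term of the weight has not grown.
Neither has the first, since $y\in A_j$ was already in the union.
\end{proof}

\subsection{A good family that shifts to a star is a star}

\begin{lem}\label{lem:unshift}
Suppose that $\lceil\frac{d+1}{d}k\rceil+dm+1\le s\le n$. If $\f$ is good and
$S_{xy}(\f)$ is a star, then $\f$ is a star.
\end{lem}

\begin{proof}
The shift inserts no element other than $x$. So if the centre of the star is not
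$x$, then it lies in every member of $\f$, and we are done. Suppose that the
centre is $x$. Then $\f$ contains every $k$-set through both $x$ and $y$, and
none that misses both. Also, for each $(k-1)$-set
$T\subseteq[n]\setminus\{x,y\}$ there is exactly one $c(T)\in\{x,y\}$ with
$T\cup\{c(T)\}\in\f$. If $c$ is constant, then $\f$ is a star.

Otherwise $c$ takes different values on two sets that differ by a single
exchange. Their union is a $k$-set $C_0$, which we extend to a tight tuple
$(C_0,\ldots,C_d)$ of $k$-subsets of $[n]\setminus\{x,y\}$. Choose $(k-1)$-sets
$T_i\subseteq C_i$, picking $T_0$ last so that $c(T_0)\ne c(T_1)$. The members
$T_i\cup\{c(T_i)\}$ of $\f$ have empty intersection. By \eqref{eq:dm} their
weight is at most $\lceil\frac{d+1}{d}k\rceil+1+dm\le s$, a contradiction.
\end{proof}

\subsection{Removing a small intersection}

\begin{lem}\label{lem:trade}
Let $\f$ be good and $J$-shifted. Suppose that $B_0,\ldots,B_d\in\f$ have no
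common element in $J$, and that $|Y\cap\bigcup_iB_i|\le s-dm$. Then
\[
\sum_{i=0}^d|B_i\cap J|+\Bigl|\bigcap_{i=0}^dB_i\Bigr|>dm .
\]
\end{lem}

\begin{proof}
Take a counterexample with the smallest intersection. Its weight is at most $s$,
so it has a common element $y$, which lies in $Y$. Hence
$\sum_i|B_i\cap J|<dm$, and some $x\in J$ is missed by two entries, say $B_0$
and $B_1$. Replace $B_0$ by $B_0-y+x\in\f$. The intersection loses $y$ and gains
nothing, the sum grows by $1$, and the union gains no element of $Y$. This gives
a counterexample with a smaller intersection.
\end{proof}

\section{The averaging step: Proof of Theorem \ref{thm:main}}

Decreasing $\zeta$ only strengthens the theorem, so we assume that
$\zeta\le1/d^2$. Put $s=(\frac{d+1}{d}+\zeta)k$. By Section \ref{sub:simplex},
in a family with no $(d,k,s)$-cluster any $d+1$ members that cover at most $s$
points have a common element, even if they are not distinct. If $n\le s$, the
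theorem thus follows from Theorem \ref{thm:frankl}. For the rest of the section
we assume that $n>s$, and we set
\[
r=\Bigl\lceil\frac{14d}{\zeta}\Bigr\rceil,\qquad\delta=\frac1{2r},\qquad
m=\Bigl\lceil\frac kr\Bigr\rceil,\qquad l=k+m+1,\qquad
\epsilon=e^{-\delta m/r},
\]
with $J=[m]$ and $Y=[n]\setminus J$. If $K$ is large enough, then
\begin{equation}\label{eq:parameters}
\Bigl\lceil\frac{d+1}{d}l\Bigr\rceil+(d+1)m\le s,\qquad
p+\frac2r\le\frac{d}{d+1},\qquad
(d+1)\epsilon\le\delta p^{d+1}.
\end{equation}
Indeed, we may assume that $k\ge r$, so $m\le2k/r$, and the left side of the
first inequality is at most $\frac{d+1}{d}k+(d+6)m\le s$. The second holds
because $p<\frac ks\le\frac{d}{d+1}-\frac\zeta6$. The third holds because
$\epsilon\le n^{-K/(2r^3)}$ and $p\ge1/n$. The first inequality also shows that
$Y$ contains a tight tuple of $l$-sets, and that Lemma \ref{lem:unshift}
applies.

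\subsection{The product bound near a tight tuple}

We need Hoeffding's inequality for sampling without replacement
\cite[Theorems 1 and 4]{Ho}: for every $\eta>0$,
\begin{equation}\label{eq:hoeffding}
\Pr_{\boldsymbol A\sim\binom{[n]}{k}}
\bigl[|\boldsymbol A\cap J|\ge(p+\eta)m\bigr]\le e^{-2\eta^2m}.
\end{equation}

\begin{lem}\label{lem:near}
Let $\f\subseteq\binom{[n]}{k}$ be good and $J$-shifted, and let
$(C_0,\ldots,C_d)$ be a tight tuple of $l$-subsets of $Y$. Then
$\jj_{C_0},\ldots,\jj_{C_d}$ are cross-intersecting. Moreover, for all
$D_0,\ldots,D_d\subseteq Y$,
\[
\prod_{i=0}^d\mu(\jj_{D_i})\le p^{d+1}e^{\delta t},
\qquad\text{where }t=\sum_{i=0}^d|D_i\setminus C_i|.
\]
\end{lem}

\begin{proof}
If $t\ge m/r$, then the right side is at least $p^{d+1}/\epsilon\ge1$. So assume
that $t<m/r$. Then
\[
\Bigl|\bigcap_iD_i\Bigr|\le t\qquad\text{and}\qquad
\Bigl|\bigcup_iD_i\Bigr|\le\Bigl\lceil\frac{d+1}{d}l\Bigr\rceil+t\le s-dm .
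\]
Suppose that some sets $A_i\in\jj_{D_i}$ have empty intersection. Applying Lemma
\ref{lem:trade} to members $B_i\subseteq(A_i\cap J)\cup D_i$ of $\f$, we get
\begin{equation}\label{eq:crowded}
\sum_{i=0}^d|A_i\cap J|>dm-t .
\end{equation}

For $t=0$ this contradicts \eqref{eq:dm}. In that case the families $\jj_{D_i}$
are cross-intersecting, and Lemma \ref{lem:product} gives the bound. Taking
$D_i=C_i$ proves the first assertion.

For $t\ge1$, \eqref{eq:crowded} implies that some $A_i$ has more than
$(\frac{d}{d+1}-\frac1r)m\ge(p+\frac1r)m$ elements in $J$. By
\eqref{eq:hoeffding}, the $k$-sets with this property have measure at most
$e^{-2m/r^2}\le\epsilon$. Deleting them from each $\jj_{D_i}$ leaves
cross-intersecting families. Lemma \ref{lem:product} and \eqref{eq:parameters}
now give
\[
\prod_{i=0}^d\mu(\jj_{D_i})\le p^{d+1}+(d+1)\epsilon\le(1+\delta)p^{d+1}
\le p^{d+1}e^{\delta t}.\qedhere
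\]
\end{proof}

\subsection{A large good $J$-shifted family is a star}

\begin{prop}\label{prop:shifted}
If $\f\subseteq\binom{[n]}{k}$ is good and $J$-shifted, and $\mu(\f)\ge p$, then
$\f$ is a star.
\end{prop}

\begin{proof}
We smooth the function $\log(\mu(\jj_C)/p)$ by the convolution familiar from
concentration of measure (see Maurey \cite{Ma}). For $C\subseteq Y$ put
\[
G(C)=\max_{D\subseteq Y}
\Bigl(\log\frac{\mu(\jj_D)}{p}-\delta|D\setminus C|\Bigr),
\]
where $\log0=-\infty$. This is finite, since $\jj_Y\supseteq\f$. Adding an
element to $C$ raises each term by $0$ or $\delta$, so $G$ satisfies the
hypothesis of Lemma \ref{lem:moment}. The choice $D=C$ shows that
$\mu(\jj_C)\le pe^{G(C)}$.

By Lemma \ref{lem:near}, we have $\sum_iG(C_i)\le0$ for every tight tuple of
$l$-subsets of $Y$. Averaging over the images of one such tuple under all
permutations of $Y$ gives $g_l\le0$.

Now let $\boldsymbol A\sim\binom{[n]}{k}$, and extend $\boldsymbol A\cap Y$
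uniformly at random to a $k$-set $\boldsymbol C\subseteq Y$. Then
$\boldsymbol C$ is uniform in $\binom Yk$ and independent of
$\boldsymbol A\cap J$, so
$\Pr[\boldsymbol A\in\jj_{\boldsymbol C}]=\E\,\mu(\jj_{\boldsymbol C})$. Also,
$\boldsymbol A\in\f$ implies $\boldsymbol A\in\jj_{\boldsymbol C}$. As
$k+k/r\le l-1$, Lemma \ref{lem:moment} yields
\begin{equation}\label{eq:chain}
p\le\mu(\f)\le\E\,\mu(\jj_{\boldsymbol C})\le p\,\E\,e^{G(\boldsymbol C)}
\le pe^{g_{l-1}}\le pe^{g_l}\le p .
\end{equation}

Equality therefore holds throughout. To identify $\f$, we use twice the fact
that the inclusion graph between two levels of $\p(Y)$ is connected. First, $G$
is monotone and $g_{l-1}=g_l=0$. So $G$ agrees on the two ends of every
inclusion between these levels, and hence it vanishes on $\binom Yl$. This gives
$\mu(\jj_D)\le p$ for all $D\in\binom Yl$.

Second, $\jj_C\subseteq\jj_D$ whenever $C\subseteq D$, and the mean of
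$\mu(\jj_C)$ on $\binom Yk$ is $p$. So $\jj_C=\jj_D$ for every inclusion between
levels $k$ and $l$, and all these juntas are one family $\jj$. It contains $\f$,
because each $A\in\f$ lies in $\jj_C$ for every $C\supseteq A\cap Y$. By the
first assertion of Lemma \ref{lem:near}, $\jj$ is $(d+1)$-wise intersecting.
Hence so is $\f$, and Theorem \ref{thm:frankl} shows that $\f$ is a star.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A star has $\binom{n-1}{k-1}$ members and contains no cluster. Conversely,
suppose that $\f$ has no $(d,k,s)$-cluster and that $\mu(\f)\ge p$. The weight
of a tuple is at least the size of its union, so $\f$ is good. Apply shifts
$S_{xy}$ with $x\in J$ and $y\in Y$ for as long as one of them changes the
family. The process ends, since each change increases $\sum_{A\in\f}|A\cap J|$.
By Lemma \ref{lem:shift}, all families along the way are good. The last one is a
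star by Proposition \ref{prop:shifted}. Going backwards with Lemma
\ref{lem:unshift}, we conclude that $\f$ is a star.
\end{proof}

\section{Open problem}

The odd bipartite hypergraph \cite[Example 6.2]{Li} shows that the term
$\zeta k$ in Theorem \ref{thm:main} cannot be dropped. We do not know how small
it can be made.

\begin{problem}
Given $d\ge2$ and $\zeta>0$, is there a constant $T$ such that, for large $n$
and $\zeta n\le k\le\frac{d}{d+1}n$, stars are the largest families in
$\binom{[n]}{k}$ with no $(d,k,\frac{d+1}{d}k+T)$-cluster?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CLL} F. Chang, H. Liu and M. Liu, \emph{Upper-shadow comparisons on the
slice and the Frankl--Tokushige product conjectures}, arXiv:2607.21589.

\bibitem{Cu1} G. Currier, \emph{On the $d$-cluster generalization of
Erd\H{o}s--Ko--Rado}, arXiv:1812.11153.

\bibitem{Cu2} G. Currier, \emph{New results on simplex-clusters in set systems},
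arXiv:2001.01812.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, \emph{Intersection theorems for
systems of finite sets}, Quart. J. Math. Oxford (2) 12 (1961), 313--320.

\bibitem{Fr76} P. Frankl, \emph{On Sperner families satisfying an additional
condition}, J. Combin. Theory Ser. A 20 (1976), 1--11.

\bibitem{Fr87} P. Frankl, \emph{The shifting technique in extremal set theory},
Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, 81--110.

\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{A new generalization of the
Erd\H{o}s--Ko--Rado theorem}, Combinatorica 3 (1983), 341--349.

\bibitem{FT} P. Frankl and N. Tokushige, \emph{On $r$-cross intersecting
families of sets}, Combin. Probab. Comput. 20 (2011), 749--752.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded
random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{Hu} J. Huang, \emph{The Erd\H{o}s--Chv\'atal simplex conjecture},
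arXiv:2609.14470.

\bibitem{KM} P. Keevash and D. Mubayi, \emph{Set systems without a simplex or a
cluster}, Combinatorica 30 (2010), 175--200.

\bibitem{Li} N. Lifshitz, \emph{On set systems without a simplex-cluster and the
junta method}, J. Combin. Theory Ser. A 170 (2020). Statement numbers refer to
arXiv:1804.01026.

\bibitem{Lo} L. Lov\'asz, \emph{Combinatorial Problems and Exercises},
North-Holland, 1979.

\bibitem{MB} A. Mammoliti and T. Britz, \emph{On Mubayi's Conjecture and
conditionally intersecting sets}, arXiv:1711.05442.

\bibitem{Ma} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. 1
(1991), 188--197.

\bibitem{Mu} D. Mubayi, \emph{Erd\H{o}s--Ko--Rado for three sets}, J. Combin.
Theory Ser. A 113 (2006), 547--550.

\bibitem{WF} Y. Wu and L. Feng, \emph{The Keevash--Mubayi simplex-cluster
conjecture}, arXiv:2610.08567.

\end{thebibliography}

\end{document}
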